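\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\vep}{\varepsilon}
\newcommand{\cq}{\mathsf c_q}
\newcommand{\NR}{\mathcal N_R}
\newcommand{\T}{\mathcal T}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}

\begin{document}
\title[Fast diffusion in annuli of arbitrary thickness]{Optimal rates of convergence to least-energy profiles for fast diffusion in annuli of arbitrary thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akagi, Ikoma and Maekawa found the optimal rate of convergence to least-energy asymptotic profiles for fast diffusion in sufficiently thin annuli, under a hypothesis on the kernel of the linearized operator. We treat \emph{all} annuli, in every dimension, for exponents close to the linear one. There is exactly one critical radius. Away from it the convergence is exponential, at the optimal rate given by the spectral gap. At the critical radius it is of exact order $s^{-1/2}$ for an explicit class of data. In thin annuli we remove the hypothesis for \emph{all} subcritical exponents. The rate then applies to data of any sign up to almost twice the least energy, and to nonnegative, nonradial, foliated Schwarz symmetric data of any energy.
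\end{abstract}
\maketitle

\section{Introduction}

The study of extinction for the fast diffusion problem
\[
\partial_t(|U|^{q-2}U)=\Delta U\ \text{ in }\Omega\times(0,\infty),\qquad U|_{\partial\Omega}=0,\qquad U(0)\in H^1_0(\Omega)\setminus\{0\},
\]
in a smooth bounded domain $\Omega\subset\R^d$ with $2<q<2^*:=2d/(d-2)_+$ goes back to Berryman and Holland \cite{BH}. The energy solution vanishes at a finite time $t_*$. In the time $s=\log(t_*/(t_*-t))$, the function $v=(t_*-t)^{-1/(q-2)}U$ solves
\begin{equation}\label{flow}
\partial_s(|v|^{q-2}v)=\Delta v+\cq|v|^{q-2}v,\qquad v|_{\partial\Omega}=0,\qquad \cq:=\frac{q-1}{q-2}.
\end{equation}
Let $\mathcal X$ be the set of initial data $v_0$ that arise in this way. Solutions of \eqref{flow} are always understood to be energy solutions with $v_0\in\mathcal X$.

The energy $J(v)=\int_\Omega(\frac12|\nabla v|^2-\frac{\cq}q|v|^q)$ does not increase along \eqref{flow}. Every sequence of times tending to infinity has a subsequence along which $v$ converges in $H^1_0(\Omega)$ to a nontrivial critical point $\phi$ of $J$, called an \emph{asymptotic profile} (see \cite[Theorem 1.1]{AIM}). If $v\ge0$, then the whole trajectory converges \cite{FS}, and $v/\phi\to1$ uniformly \cite{BGV}. Moreover, $v/\phi$ lies between positive constants for $s\ge s_0$, for every $s_0>0$ \cite{DKV}. We write $d_J$ for the least energy of a nontrivial critical point.

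Let $\mathcal L_\phi=-\Delta-\cq(q-1)|\phi|^{q-2}$, and let $\nu$ be the least positive eigenvalue of $\mathcal L_\phi e=\nu|\phi|^{q-2}e$. The expected rate of convergence is
\begin{equation}\label{rate}
\|v(s)-\phi\|_{H^1_0}\le C\exp\Big(-\frac{\nu}{q-1}\,s\Big).
\end{equation}
For $\ker\mathcal L_\phi=\{0\}$, this rate was obtained by Bonforte and Figalli \cite{BF} and by Akagi \cite{A}. Akagi and Maekawa \cite{AM} proved that it is optimal for nondegenerate least-energy profiles. Choi, McCann and Seis \cite{CMS} showed that, in general, either this rate holds or the convergence is no faster than $1/s$.

Akagi, Ikoma and Maekawa \cite{AIM} considered the annuli
\[
A_R=\{x\in\R^d: R<|x|<R+1\},\qquad d\ge2,
\]
where least-energy profiles are nonradial, and hence degenerate, for large $R$. Their main result rests on the following hypothesis.
\begin{itemize}
\item[(A)] For all $R\ge R_0$, every positive least-energy profile in $A_R$ satisfies $\dim\ker\mathcal L_\phi=d-1$.
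\end{itemize}
Under (A) and for $R\ge R_0$, they proved \eqref{rate} for nonnegative solutions that converge to a least-energy profile, and they constructed such a solution that also satisfies the reverse inequality \cite[Theorems 1.5 and 1.7]{AIM}. They verified (A), with an unspecified large $R_0$, for $d=2$ and for $q$ close to $2^*$, using results on slabs by Dancer \cite{D89} and Dancer and Yan \cite{DY}. Dancer \cite{D02} also proved uniqueness in slabs for $q$ close to $2$, and the existence of a nondegenerate solution there for most $q$.

The natural question is what happens for every $R>0$ and every $q$, without (A). We say that \eqref{rate} \emph{holds and is optimal} in $A_R$ if every solution, of any sign, that converges to a least-energy profile satisfies \eqref{rate}, and some such solution satisfies the reverse inequality, with a positive constant, for large $s$. Let $\theta$ be the angle between $x$ and $e_d$. A function is \emph{foliated Schwarz symmetric} if, after a rotation, it depends only on $|x|$ and $\theta$ and is nonincreasing in $\theta$. Our first theorem answers the question for all $R$ when $q$ is close to $2$.

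\begin{theorem}[Rates of convergence in all annuli]\label{T:all}
Let $d\ge2$. There is $q_0\in(2,2^*)$ such that for each $q\in(2,q_0)$ there is a radius $R_*$ with the following properties.
\begin{enumerate}
\item[(i)] For every $R>0$, the positive least-energy profile $\phi$ in $A_R$ is unique up to rotation. It is radial if and only if $R\le R_*$. The dimension of $\ker\mathcal L_\phi$ is $0$, $d$ or $d-1$ according as $R<R_*$, $R=R_*$ or $R>R_*$.
\item[(ii)] For every $R\ne R_*$, the rate \eqref{rate} holds and is optimal.
\item[(iii)] For $R=R_*$, there is $c_*>0$ such that every solution converging to $\phi$ either converges exponentially or satisfies
\begin{equation}\label{slow}
\lim_{s\to\infty}\sqrt s\,\|v(s)-\phi\|_{H^1_0}=c_*.
\end{equation}
\item[(iv)] For every $R>0$, if $v_0\ge0$ is nonradial and foliated Schwarz symmetric, then $v$ converges to a least-energy profile. If $R=R_*$, it satisfies \eqref{slow}.
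\end{enumerate}
Moreover, $\pi^2(q-2)R_*^2\to d-1$ as $q\to2$.
\end{theorem}

Thus \eqref{rate} is not true in all annuli, but for these exponents it fails in exactly one. Our second theorem covers all exponents when the annulus is thin.

\begin{theorem}[Thin annuli without hypotheses]\label{T:thin}
Let $d\ge2$, $2<q<2^*$ and $0<\delta<1$. There is $R_0$ such that the following hold for $R\ge R_0$. The positive least-energy profile in $A_R$ is unique up to rotation, {\rm(A)} is satisfied, and \eqref{rate} holds and is optimal. The solution converges to a least-energy profile whenever
\begin{enumerate}
\item[(a)] $J(v_0)\le(2-\delta)d_J$, or
\item[(b)] $v_0\ge0$ is nonradial and foliated Schwarz symmetric.
\end{enumerate}
In {\rm(a)}, the factor $2-\delta$ cannot be replaced by $2+\delta$. As $R\to\infty$, the eigenvalue $\nu$ has a positive limit.
\end{theorem}

For comparison, the data covered by \cite[Corollary 1.8]{AIM} are nonnegative and have energy close to $d_J$. We do not know whether Theorem \ref{T:all} holds for all $q<2^*$. For $q\ge q_0$ we prove nothing about the rate when $R<R_0$.

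\medskip
\noindent{\bf Structure of the paper.}
Section \ref{S:slab} supplies the required information on the slab. It combines total positivity \cite{KM,KR} with a sliding argument, in the spirit of \cite{BN}, in the scaling parameter. Section \ref{S:thin} transfers this information to thin annuli by a compactness argument modelled on \cite[Section 2]{AIM}. Section \ref{S:log} concerns a logarithmic equation on the sphere. Section \ref{S:all} shows that this equation governs the profiles as $q\to2$, uniformly in $R$. The theorems are proved in Section \ref{S:pf}.

\medskip
\noindent{\bf Notation.}
Put $n=d-1$ and $p=q-1$. If $\phi>0$ is a profile, then $u=\cq^{1/(q-2)}\phi$ solves
\begin{equation}\label{LE}
-\Delta u=u^p,\qquad u|_{\partial\Omega}=0,
\end{equation}
and $\mathcal L_\phi=L_u:=-\Delta-pu^{p-1}$. \emph{Axially symmetric} means invariant under $O(n)$ acting on $(x_1,\dots,x_n)$. Let $\NR$ be the set of positive nonradial solutions of \eqref{LE} in $A_R$ that depend only on $(|x|,\theta)$ and are nonincreasing in $\theta$. By \cite{Pa}, a positive least-energy solution is radial or a rotation of an element of $\NR$. The Dirichlet eigenvalues of $A_R$ are $\lambda_j(R)$. They are continuous in $R$, they converge to those of the unit ball as $R\to0$, and $\lambda_1(R)\to\pi^2$ as $R\to\infty$.

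\section{Positive solutions in the slab}\label{S:slab}

Let $S=\R^n\times(-\frac12,\frac12)$, with points $x=(y,t)$ and $r=|y|$. We call a function \emph{symmetric} if it depends only on $r$ and $|t|$, and \emph{decreasing} if it is also nonincreasing in both. It is \emph{supermodular} if
\[
f(r,t)+f(r',t')\ge f(r,t')+f(r',t)\qquad\text{for } r\le r',\ 0\le t\le t'.
\]

Problem \eqref{LE} has a least-energy solution in $H^1_0(S)$. We use the following standard facts about any positive solution $w\in H^1_0(S)$. It is $C^{2,\alpha}$ up to the boundary, and it decays exponentially together with its derivatives of order at most two. By the moving plane method \cite{GNN,BN}, it is symmetric after a translation in $y$, with $w_r<0$ for $r>0$ and $w_t<0$ for $t>0$. We always make this translation. The function $-w_r/r$ solves the linearized equation in $\R^{n+2}\times(-\frac12,\frac12)$, so Hopf's lemma gives
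\begin{equation}\label{hopf}
-w_r\ge c\,r\,w\quad\text{on each bounded subset of }S.
\end{equation}

The first lemma applies to annuli as well.

\begin{lemma}[Modes without axial symmetry]\label{L:half}
Let $u\in\NR$, or let $u=w$ in $S$. Then $L_u\ge0$ on $H^1_0$ of the half domain $\{x_1>0\}$. On the orthogonal complement of the axially symmetric functions, $L_u\ge0$ and its kernel has dimension $n$.
\end{lemma}

\begin{proof}
The function $x_d\partial_1u-x_1\partial_du$, respectively $\partial_1w$, is a nonzero solution of $L_uz=0$ of one sign in $H^1_0$ of the half domain. By Picone's identity, $L_u\ge0$ there, with equality only on its multiples. Now expand in spherical harmonics on $\Sp^{n-1}$. Every positive degree contains a harmonic that is odd in $x_1$. Hence $L_u\ge0$ in each such degree, and only degree one contributes to the kernel, with dimension $n$.
\end{proof}

\begin{proposition}[The profile in the slab]\label{P:slab}
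Up to translation, \eqref{LE} has only one positive solution $w\in H^1_0(S)$. The operator $L_w$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_1w,\dots,\partial_nw$.
\end{proposition}

Fix a positive solution $w$, and put $W=w^{p-1}$, $L=L_w$ and $S^+=S\cap\{t>0\}$. Apply Picone's identity with $w$ and with $-w_t$, noting that $w_t\notin H^1_0(S^+)$. This gives
\begin{equation}\label{picone}
-\Delta-W\ge0\ \text{ on }H^1_0(S),\qquad \langle Lf,f\rangle>0\ \text{ for }f\in H^1_0(S^+)\setminus\{0\}.
\end{equation}

\begin{lemma}[Log-supermodularity]\label{L:tp}
The function $\log w$ is supermodular. Hence so is $W$.
\end{lemma}

\begin{proof}
On $S\times S$, put $w_1=w(y,t)$, $w_2=w(y',t')$, $w_3=w(y,t')$, $w_4=w(y',t)$ and $\Theta=w_1w_2-w_3w_4$. Then $\Theta$ vanishes on the boundary of $D=\{|y|<|y'|,\ |t|<t'\}$, and
\[
-\Delta\Theta=g(w_1,w_2)-g(w_3,w_4),\qquad g(\alpha,\beta):=\alpha\beta(\alpha^{p-1}+\beta^{p-1}).
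\]
At a point of $D$ where $\Theta<0$, let $\gamma=w_1w_2/w_4<w_3$. The pairs $(\gamma,w_4)$ and $(w_1,w_2)$ have the same product, and $\gamma,w_4\le w_1$. Thus $g(w_1,w_2)\ge g(\gamma,w_4)$, and
\[
-\Delta\Theta\ge g(\gamma,w_4)-g(w_3,w_4)\ge\big(pW(y,t')+W(y',t)\big)\Theta .
\]
Testing with $\zeta=\max\{-\Theta,0\}\mathbf 1_D$ gives
\[
\int|\nabla\zeta|^2-\big(pW(y,t')+W(y',t)\big)\zeta^2\le0.
\]
Apply \eqref{picone} separately in $(y,t')\in S^+$ and in $(y',t)\in S$. It follows that $\zeta=0$. Finally, $W_{rt}\ge(p-1)^2W(\log w)_r(\log w)_t\ge0$ for $t>0$.
\end{proof}

The essential spectrum of $L$ is $[\pi^2,\infty)$. Let $-\mu<0$ be its lowest eigenvalue, with symmetric eigenfunction $\psi>0$, and put $\sigma=\log\psi$.

We need three facts about log-supermodular densities on products of intervals \cite{KR}. Their marginals are log-supermodular. Conditional expectations of nonincreasing functions are nonincreasing in the conditioning variables. Two nonincreasing functions have nonnegative covariance, which is the FKG inequality.

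\begin{lemma}[Preservation of order]\label{L:order}
The function $\sigma$ is supermodular and $\psi/w$ is decreasing. If $f$ is bounded and decreasing, then $\psi^{-1}e^{-sL}(\psi f)$ is decreasing for all $s>0$.
\end{lemma}

\begin{proof}
On symmetric functions, the heat kernel of $S$ is a product $k_s(r,r')l_s(t,t')$ of kernels of one-dimensional diffusions, and these are log-supermodular \cite{KM}. Let $h\in L^2(S)$ be positive and log-supermodular, and let $f$ be bounded and decreasing. By the first two facts, $e^{s\Delta}h$ is log-supermodular and $e^{s\Delta}(hf)/e^{s\Delta}h$ is decreasing. By the Trotter formula, the same holds with $\Delta+V$ in place of $\Delta$, for bounded supermodular $V$.

Since $e^{-\mu s}e^{-sL}w$ converges to a positive multiple of $\psi$, the function $\sigma$ is supermodular. The last assertion follows with $h=\psi$ and $V=pW$. Taking $h=w$ and $V=W$, we see that $e^{s(\Delta+W)}$ preserves the cone of products $wf$ with $f\ge0$ bounded and decreasing. So does multiplication by $e^{s(p-1)W}$. By the Trotter formula, $e^{-sL}w$ lies in this cone. Hence $\psi/w$ is decreasing.
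\end{proof}

\begin{lemma}[Behaviour at infinity]\label{L:inf}
Let $(f,\kappa)$ be $(w,\pi)$ or $(\psi,\sqrt{\pi^2+\mu})$. As $\rho\to\infty$,
\[
f(\rho+z,t)/f(\rho,0)\to e^{-\kappa z}\cos\pi t\quad\text{in }C^2_{\rm loc}(\R\times[-\tfrac12,\tfrac12]).
\]
\end{lemma}

\begin{proof}
The quotients are locally bounded, by Harnack's inequality along $t=0$ and monotonicity in $|t|$. By Schauder estimates, they subconverge to a solution $F\ge0$ of $\Delta F=(\kappa^2-\pi^2)F$ in the planar strip. It vanishes on the boundary, is nonincreasing in $z$, and satisfies $F(0,0)=1$. Its Fourier sine coefficients satisfy $|F_j|\le jF_1$ and $F_j''=(\kappa^2+(j^2-1)\pi^2)F_j$. Hence $F_j=0$ for $j\ge2$, and monotonicity identifies $F_1$.
\end{proof}

Together with \eqref{hopf} and Lemma \ref{L:tp}, this gives, for every positive solution $w$ and for $t\ge0$,
\begin{equation}\label{logder}
-(\log w)_r\ge c\min\{r,1\},\qquad -(\log w)_t\ge\pi\tan\pi t\ge\pi^2t .
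\end{equation}
It also shows that $\nabla\sigma$ and $H:=D^2\sigma$ are bounded on each narrower slab, and that $H\le o(1)I$ there as $r\to\infty$.

\begin{lemma}[Sliding in the scale]\label{L:slide}
Let $\tilde w\in H^1_0(S)$ be any positive solution, and put $\tilde w_\tau(x)=\tau^{2/(p-1)}\tilde w(\tau x)$. For every $\tau>1$, the function $(\tilde w_\tau-w)/\psi$ is decreasing in $S_\tau:=\tau^{-1}S$.
\end{lemma}

\begin{proof}
Write $a=\tilde w_\tau$ and
\[
Y=\psi\nabla\frac{a-w}\psi=\nabla(a-w)-(a-w)\nabla\sigma.
\]
From $\Delta\sigma+|\nabla\sigma|^2=\mu-pW$ we get
\[
-\Delta Y-2HY=\nabla(a^p-w^p)-(a^p-w^p)\nabla\sigma-p(a-w)\nabla W.
\]
Substituting $\nabla a=Y+\nabla w+(a-w)\nabla\sigma$ yields
\begin{equation}\label{Y}
-\Delta Y-2HY-pa^{p-1}Y=E_1\nabla\log\frac\psi w+(p-1)E_2\nabla\log w,
\end{equation}
where
\[
E_1=w^p-a^p-pa^{p-1}(w-a),\qquad E_2=a^p-w^p-pw^{p-1}(a-w).
\]
Both are nonnegative, and positive where $a\ne w$. Hence the $r$- and $t$-components of the right-hand side of \eqref{Y} are nonpositive in $Q_\tau=S_\tau\cap\{r>0,\ t>0\}$. They are negative near $t=1/(2\tau)$.

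Let $\mathcal I$ be the set of $\tau>1$ for which the components $Y_r,Y_t$ are nonpositive in $Q_\tau$. It is closed in $(1,\infty)$. On $|t|\le\frac14$ we have $|\sigma_r|\le C\min\{r,1\}$ and $|\sigma_t|\le C|t|$. So \eqref{logder}, applied to $\tilde w$, shows that $a/\psi$ is decreasing for large $\tau$. Since $-w/\psi$ is decreasing, $\mathcal I$ contains all large $\tau$.

It remains to show that $\mathcal I$ is open. Let $\tau_0\in\mathcal I$. As $\sigma_{rt}\ge0$, the system \eqref{Y} for $(Y_r,Y_t)$ is cooperative. By the strong maximum principle, $Y_r,Y_t<0$ in $Q_{\tau_0}$ when $\tau=\tau_0$.

For $\tau$ near $\tau_0$, let $X=Y_r^+\,y/r+Y_t^+e_d$ in $Q_\tau$, extended by reflection in $t$. On $t=1/(2\tau)$ we have $a=0$, and so $Y_r,Y_t\le0$ there. Thus $X\in H^1_0(S_\tau;\R^d)$. Moreover, $\nabla Y:\nabla X=|\nabla X|^2$ and $HY\cdot X\le HX\cdot X$. Testing \eqref{Y} with $X$ gives
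\[
\int|\nabla X|^2\le\int 2HX\cdot X+pa^{p-1}|X|^2\le\frac{\pi^2}2\int|X|^2+C\int_{\{r<\rho\}}|X|^2,
\]
with $\rho$ and $C$ independent of $\tau$ near $\tau_0$. The measure of $\{X\neq0,\ r<\rho\}$ tends to zero as $\tau\to\tau_0$. The Poincar\'e, H\"older and Sobolev inequalities therefore force $X=0$ for $\tau$ near $\tau_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:slab}]
Given two solutions, label them so that $\tilde w(0)\le w(0)$. Letting $\tau\downarrow1$ in Lemma \ref{L:slide} shows that $(\tilde w-w)/\psi$ is decreasing. Hence $\tilde w\le w$. Since $\int w\tilde w(w^{p-1}-\tilde w^{p-1})=0$, we get $\tilde w=w$.

Now put $\xi=\partial_\tau w_\tau|_{\tau=1}=x\cdot\nabla w+\frac2{p-1}w$. Then $L\xi=0$, and $\xi=\frac12w_\nu$ on $\partial S$, where the subscript denotes the outer normal derivative. By Lemma \ref{L:slide}, $\xi/\psi$ is decreasing.

In view of \eqref{picone} and Lemma \ref{L:half}, it suffices to exclude a second eigenvalue $\beta\le0$ of $L$ on symmetric functions. Suppose that there is one. Bounded decreasing functions span a dense subspace of the symmetric functions in $L^2(\psi^2dx)$. So we may choose such an $f$ with $\int\psi^2f=0$ and with $\psi f$ not orthogonal to the eigenspace of $\beta$. Then $e^{\beta s}e^{-sL}(\psi f)$ converges to an eigenfunction $z=\psi g$. Here $\int\psi^2g=0$, and $g$ is decreasing by Lemma \ref{L:order}. Green's formula and the FKG inequality give
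\begin{equation}\label{green}
-\frac12\int_{\partial S}w_\nu z_\nu=\beta\int_S\psi^2g\,\frac\xi\psi\le0 .
\end{equation}

Let $g_0(r)=g(r,\frac12)$ and $m(r)=\int\psi^2dt$, so that $z_\nu=\psi_\nu g_0$. By Lemma \ref{L:order}, both factors in
\[
\frac{w_\nu\psi_\nu}m=\frac{w_\nu}{\psi_\nu}\cdot\frac{\psi_\nu^2}m
\]
are nondecreasing in $r$. By Lemma \ref{L:inf}, the first factor is unbounded. Chebyshev's integral inequality gives, for some $C>0$,
\[
\int_{\R^n}w_\nu\psi_\nu g_0\,dy\le C\int_{\R^n}mg_0\,dy\le C\int_S\psi^2g=0 .
\]
The first inequality is strict unless $g_0$ is constant. If it is constant, the second is strict, because $g$ is not constant. This contradicts \eqref{green}.
\end{proof}

\section{Profiles in thin annuli}\label{S:thin}

Let $u>0$ be a solution in $A_R$ with $L_u\ge0$ on the half annulus $\{x_1>0\}$. Let $\chi$ be a Lipschitz function of $x/|x|$ that vanishes for $x_1\le0$. Testing with $u\chi$ gives
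\begin{equation}\label{stab}
(p-1)\int u^q\chi^2\le\int u^2|\nabla\chi|^2.
\end{equation}

\begin{proposition}[Classification in thin annuli]\label{P:thin}
Fix $q\in(2,2^*)$ and $\delta\in(0,1)$. For large $R$, the set $\NR$ has exactly one element $u_R$, and $\dim\ker L_{u_R}=n$. Every profile with $J\le(2-\delta)d_J$ is a rotation of $\pm\cq^{-1/(q-2)}u_R$. For a positive radial solution $u$, the operator $L_u$ is not nonnegative on a half annulus. Finally, $\nu$ has a positive limit as $R\to\infty$.
\end{proposition}

\begin{proof}
A sign-changing profile has energy at least $2d_J$. So we consider positive solutions $u$ that either belong to $\NR$ or satisfy the energy bound, along a sequence $R\to\infty$. They are bounded in $C^{2,\alpha}$ by the blow-up argument of \cite{GS}. Also, $\|u\|_\infty^{p-1}\ge\lambda_1(R)\geq c$.

\emph{Step 1: concentration.} We claim that there are points $P$ such that
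\begin{equation}\label{conc}
\lim_{\rho\to\infty}\limsup_{R\to\infty}\sup_{|x-P|\ge\rho}u=0 .
\end{equation}
Suppose that the energy bound holds and that \eqref{conc} fails for maximum points $P$. Then we obtain two nontrivial solutions in $H^1_0(S)$ as limits around points whose distance diverges. The energy of $u$ is then asymptotically at least twice the least energy in $S$. This is impossible, since the least energy in $A_R$ converges to that in $S$ \cite[Lemma 2.6]{AIM}.

If $u\in\NR$, fix $\theta\in(0,\pi]$. Use \eqref{stab} with a cutoff function of the geodesic ball of radius $\theta/4$ centred at $\sin(\theta/2)e_1+\cos(\theta/2)e_d$. By monotonicity,
\[
\int_R^{R+1}u(\varrho,\theta)^q\,d\varrho\le C(R\theta)^{-2}.
\]
The Lipschitz bound now gives \eqref{conc}. The same estimate would hold for a radial solution with $L_u\ge0$ on a half annulus. No such solution can therefore exist for large $R$.

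\emph{Step 2: the limit.} Rotate $u$ so that its maximum over $\{|x|=R+\frac12\}$ is attained at $(R+\frac12)e_d$. We may take this point as $P$. For small $\gamma>0$ and large $R$, the function
\[
B=\cos(|x|-R-\tfrac12)\,e^{-\gamma|x-P|}
\]
satisfies $-\Delta B>\frac12B$ away from $P$ (cf.\ the barrier in \cite[Section 2]{AIM}). Suppose that $z\in H^1_0(A_R)$ solves $-\Delta z=cz$, with $c\le\frac12$ outside a fixed ball around $P$. The maximum principle then gives
\begin{equation}\label{barrier}
|z|\le C\|z\|_\infty e^{-\gamma|x-P|}.
\end{equation}
This applies to $z=u$. By Proposition \ref{P:slab}, $u(P+\cdot)\to w$ locally in $C^2$.

\emph{Step 3: uniqueness and the kernel.} Let $z$ be the difference of two solutions normalized as in Step 2, or an element of $\ker L_u$ whose tangential gradient vanishes at $P$. Suppose that $z\neq0$ along a sequence. By \eqref{barrier}, $z(P+\cdot)/\|z\|_\infty$ subconverges to a nonzero element of $\ker L_w$ whose $y$-gradient vanishes at $0$. This is impossible by Proposition \ref{P:slab}, because $w_{rr}(0)<0$ by \eqref{hopf}.

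Hence all the normalized solutions coincide for large $R$, and $\dim\ker L_u\le n$. Least-energy solutions are among them and are nonradial by \eqref{conc}. So $\NR\ne\emptyset$, and Lemma \ref{L:half} gives $\dim\ker L_u=n$.

\emph{Step 4: eigenvalues.} The eigenvalues $\mu_j$ of $-\Delta e=\mu u^{p-1}e$ converge to those of $-\Delta e=\mu We$ in $S$. The upper bound follows from the min--max principle with compactly supported test functions. For the lower bound, \eqref{conc} shows that normalized eigenfunctions subconverge strongly in the weighted $L^2$ norm. Thus $\nu=\cq(\mu_{d+1}-p)$ converges, and its limit is positive by Proposition \ref{P:slab}.
\end{proof}

\section{The logarithmic equation on the sphere}\label{S:log}

Let $\mathcal M_\lambda$ be the $n$-sphere of radius $\sqrt\lambda$, and let $\mathcal M_\infty=\R^n$.

\begin{lemma}[Monotone solutions]\label{L:log}
Let $0<\lambda\le\infty$. Let $k>0$ be a nonconstant solution of $-\Delta k=k\log k$ on $\mathcal M_\lambda$ that is a nonincreasing function of the distance from a point. If $\lambda=\infty$, assume that $k\to0$ at infinity. Then $\lambda>n$, and $-\Delta g=(1+\log k)g$ has no nonzero solution $g\in H^1$ that depends only on this distance.
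\end{lemma}

The bound $\lambda>n$ is a case of the rigidity theory of \cite{BE,BVV}, and the case $\lambda=\infty$ is also known (see \cite{dAMS}). We include both proofs.

\begin{proof}
Let $\lambda<\infty$ and rescale to the unit sphere. Write $\log k=\varphi(\xi)$ with $\xi=\cos\theta$, and put $\eta=\varphi'\ge0$. Then
\begin{gather}
(1-\xi^2)(\eta'+\eta^2)-n\xi\eta+\lambda\varphi=0,\label{ode1}\\
(1-\xi^2)(\eta''+2\eta\eta')-(n+2)\xi\eta'-2\xi\eta^2+(\lambda-n)\eta=0.\label{ode2}
\end{gather}
By uniqueness for \eqref{ode2}, $\eta>0$ in $(-1,1)$.

Put $b=2(n-1)/(n+2)$ and $\rho=(1-\xi^2)^{n/2}k^b$. Multiply \eqref{ode2} by $\rho\eta$, integrate, and use $\int_{-1}^1((1-\xi^2)\rho\eta^3)'=0$. This gives
\[
(\lambda-n)\int_{-1}^1\rho\eta^2=\int_{-1}^1(1-\xi^2)\rho\Big(\eta'^2+\frac{2b}{n+2}\eta^4\Big).
\]
So $\lambda\ge n$. If $\lambda=n$, then $\eta$ is constant, and it vanishes by \eqref{ode2}. Hence $\lambda>n$.

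Next we show that $\eta'\le0$. The function $E=(1-\xi^2)^{(n+2)/2}k^2\eta'$ vanishes at $\pm1$ and satisfies
\[
E'=(1-\xi^2)^{n/2}k^2\eta\,\big(2\xi\eta-(\lambda-n)\big).
\]
A component of $\{E>0\}$ would contain points $\xi_1<\xi_2$ with $2\xi_1\eta(\xi_1)>\lambda-n>2\xi_2\eta(\xi_2)$. But then $\xi_1>0$, and $\eta$ increases on the component. This is a contradiction.

Let $\mathcal A=k^{-2}\operatorname{div}(k^2\nabla\,\cdot\,)$. Under $g=k\tilde g$, the linearized equation becomes $-\mathcal A\tilde g=\lambda\tilde g$. Let $\beta$ be the first positive eigenvalue of $-\mathcal A$ on functions of $\xi$. We must show that $\beta>\lambda$. By Sturm--Liouville theory, its eigenfunction $G$ may be taken strictly increasing, and $\int k^2G=0$.

Put $a=2/(n+2)$ and $f=k^{-a}$. Then
\[
F:=(\mathcal A+\lambda)f=f\big[\lambda+a\lambda\varphi-a(1-a)(1-\xi^2)\eta^2\big].
\]
Differentiating, and eliminating $\lambda\varphi$ by \eqref{ode1}, we find
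\[
F'=a^2f\eta\,(1-\xi^2)\big[(2-a)\eta^2-(n-1)\eta'\big]>0 .
\]
Thus $F$ is increasing, while $f$ is decreasing. Hence $\int k^2FG>0>\int k^2fG$. Since $\int k^2FG=(\lambda-\beta)\int k^2fG$, we obtain $\beta>\lambda$.

For $\lambda=\infty$, the function $\eta=-k'/(rk)$ is positive and satisfies
\[
(r^{n+1}k^2\eta')'=r^{n+1}k^2\eta(2\eta-1).
\]
If $\eta(0)\neq\frac12$, then $|r^{n+1}k^2\eta'|$ is increasing. This contradicts the exponential decay of $k$, $k'$ and $k''$. So $\eta\equiv\frac12$ and $k=e^{n/2-r^2/4}$. The linearized operator is $-\Delta+r^2/4-n/2-1$, whose kernel consists of odd functions.
\end{proof}

\section{Profiles in arbitrary annuli}\label{S:all}

In this section $\vep=q-2$ is small and $r=|x|$. We denote by $\bar u$ the positive radial solution of \eqref{LE} in $A_R$, which is unique \cite{NN}. The first lemma is a uniform version of an argument known for a fixed domain (cf.\ \cite{Lin}).

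\begin{lemma}[Size of solutions]\label{L:size}
As $\vep\to0$, we have $\|u\|_\infty^\vep/\lambda_1(R)\to1$, uniformly over $R>0$ and over positive solutions $u$.
\end{lemma}

\begin{proof}
Put $K=\|u\|_\infty^\vep$, so that $K\ge\lambda_1(R)$. Suppose that $\lambda_1(R)/K\to\vartheta<1$ along a sequence. Let $x_0$ be a maximum point, and let $f=u(x_0+K^{-1/2}\,\cdot\,)/u(x_0)$, extended by zero. Then $0\le f\le1=f(0)$ and $-\Delta f\le f$ in $\R^d$, so $\int_{B_1}f\ge c$.

Along a subsequence, the rescaled annuli converge to a connected open set, and $f$ converges to a positive solution of $-\Delta f=f$ there. The Dirichlet spectrum of this set therefore lies in $[1,\infty)$. But if $K\to\infty$, the set contains arbitrarily large balls. Otherwise it is an annulus, a punctured ball or a slab whose spectrum starts at $\vartheta$. Both cases are contradictory.
\end{proof}

Fix any $R_1$. For small $\vep$ and $R\le R_1$, the lemma gives $p\|u\|_\infty^\vep<\lambda_2(R)$. Every positive solution is then nondegenerate with Morse index one, and in particular radial. So we may assume from now on that $R\ge R_1$, with $R_1$ large.

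\subsection{The radial solution}
Let $-\Lambda$ be the lowest eigenvalue of $L_{\bar u}\psi=-\Lambda r^{-2}\psi$, with radial eigenfunction $\psi>0$. Put $t=r-R$, $V=\bar u/\bar u'(R)$ and $K=\bar u'(R)^\vep$. Then
\[
\big((1+t/R)^nV'\big)'+K(1+t/R)^nV^{1+\vep}=0,\qquad V(0)=V(1)=0,\quad V'(0)=1 .
\]
At $(1/R,\vep)=(0,0)$, this is the problem for a simple eigenvalue, solved by $V=\pi^{-1}\sin\pi t$ and $K=\pi^2$. Apply the implicit function theorem to its integral form, with unknowns $V/\sin\pi t\in C[0,1]$ and $K$. It shows that these depend smoothly on $(1/R,\vep)$ near $(0,0)$. The same argument applies to the normalized $\psi$. Testing the equation for $\psi$ with $\bar u$ gives
\[
\Lambda=\vep\,\frac{\int\bar u^p\psi\, r^ndr}{\int\bar u\psi\, r^{n-2}dr}=\vep R^2\,\ell(1/R,\vep),
\]
where $\ell$ is smooth and $\ell(0,0)=\pi^2$.

Hence $\Lambda$ is strictly increasing in $R\ge R_1$, and there is exactly one $R_*$ with $\Lambda=n$. It satisfies $\pi^2\vep R_*^2\to n$.

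The second radial eigenvalue of $L_{\bar u}$ is positive. Indeed, $p\|\bar u\|^\vep_\infty$ is close to $\pi^2$, while the second radial Dirichlet eigenvalue is close to $4\pi^2$. Separation of variables now gives the following, for all $R>0$.
\begin{itemize}
\item[(R)] The lowest eigenvalue of $L_{\bar u}$ on a half annulus has the sign of $R_*-R$. If $R<R_*$, then $\ker L_{\bar u}=\{0\}$. If $R=R_*$, the kernel is spanned by $\psi(r)x_j/r$ for $1\le j\le d$.
\end{itemize}

\subsection{Reduction to the sphere}
Put
\[
\lambda=\pi^2\vep R^2,\qquad \omega=\frac{r^2\bar u^\vep}{\pi^2R^2},\qquad N(k)=\frac{k^p-k}\vep,\qquad \T=-\frac{\partial_r(r^n\bar u^2\partial_r\,\cdot\,)}{r^{n-2}\bar u^2}.
\]
If $u$ is a positive solution, then $k=u/\bar u$ is continuous and positive on $\overline{A_R}$. For $z\in\ker L_u$, put $g=z/\bar u$. These functions satisfy
\begin{align}
\T k-\Delta_{\Sp^n}k&=\lambda\omega N(k),\label{k}\\
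\T g-\Delta_{\Sp^n}g&=\lambda\omega N'(k)g.\label{g}
\end{align}

The operator $\T$ is self-adjoint for the probability measure $m$ proportional to $\bar u^2r^{n-2}dr$. Let $\Pi$ denote the average with respect to $m$. As $\vep\to0$ and $R\to\infty$, we have $\Lambda/\lambda\to1$, and the uniformly bounded function $\omega$ satisfies $\Pi|\omega-1|\to0$.

The measure $m$ and the Dirichlet form of $R^{-2}\T$ are uniformly comparable with $\sin^2\pi t\,dt$ and $\int g'^2\sin^2\pi t\,dt$. These belong to the radial Laplacian of a three-sphere, so Poincar\'e and Sobolev inequalities hold uniformly. Hence $\T$ has a spectral gap of at least $cR^2$, and
\[
\|e^{-s\T}-\Pi\|_{L^\infty\to L^\infty}\le Ce^{-cR^2s}.
\]
For $\beta>0$, put
\[
\mathcal R_\beta=\beta(\beta+\T-\Delta_{\Sp^n})^{-1}=\int_0^\infty\beta e^{-\beta s}e^{-s\T}e^{s\Delta_{\Sp^n}}\,ds .
\]
It follows that
\begin{equation}\label{res}
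\big\|\mathcal R_\beta-\beta(\beta-\Delta_{\Sp^n})^{-1}\Pi\big\|_{L^\infty\to L^\infty}\le C\beta/R^2 .
\end{equation}

\begin{lemma}[The bifurcation]\label{L:bif}
There is $\delta_0>0$ such that the following hold when $\vep<\delta_0$ and $|\lambda-n|<\delta_0$.
\begin{enumerate}
\item[(i)] If $k\not\equiv1$ is an axially symmetric solution of \eqref{k} with $\|k-1\|_\infty<\delta_0$, then $R>R_*$, and \eqref{g} has no nonzero bounded axially symmetric solution.
\item[(ii)] If $R=R_*$, there is a smooth curve of continuous functions $k(y)=1+y\gamma(r)\cos\theta+O(y^2)$, with $\gamma>0$, such that $k(-y)$ is the reflection of $k(y)$ in $\{x_d=0\}$ and
\[
(\T-\Delta_{\Sp^n})k-\lambda\omega N(k)=(a_0y^3+O(y^5))\cos\theta,\qquad a_0>0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the fixed Banach space of continuous axially symmetric functions on $[0,1]\times\Sp^n$. Equation \eqref{k} reads
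\[
\mathcal F(k):=k-\mathcal R_1[k+\lambda\omega N(k)]=0.
\]
Let $(\vep,\lambda)\to(0,n)$. By \eqref{res}, $\mathcal F$ converges with all its derivatives, uniformly on $\|k-1\|_\infty\le\frac12$, to
\[
\mathcal F_0(k)=k-(1-\Delta_{\Sp^n})^{-1}\Pi_0[k+nk\log k],
\]
where $\Pi_0$ is the average with respect to $2\sin^2\pi t\,dt$.

The operator $D\mathcal F_0(1)$ is Fredholm of index zero. The function $\cos\theta$ spans its kernel and also a complement of its range. Perform the Lyapunov--Schmidt reduction with the fixed orthogonal projection onto $\cos\theta$. In a fixed neighbourhood of $1$, it yields a curve $k(y)$ with $k(0)=1$ and $\mathcal F(k(y))=f(y)\cos\theta$. Zeros of $\mathcal F$ correspond to zeros of $f$, and $D\mathcal F$ is invertible at the simple ones. By reflection symmetry, $f$ is odd. It converges in $C^3$ to the reduced function $f_0$ of $\mathcal F_0$.

We compute $f_0$. With $\xi=\cos\theta$, the curve for $\mathcal F_0$ is $1+y\xi+y^2k_2+O(y^3)$, where $(-\Delta_{\Sp^n}-n)k_2=\frac n2\xi^2$. That is,
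\[
k_2=-\frac1{2(n+1)}+\frac n{2(n+2)}\Big(\xi^2-\frac1{n+1}\Big).
\]
The spherical means of $\xi^2$ and $\xi^4$ are $\frac1{n+1}$ and $\frac3{(n+1)(n+3)}$. Hence
\[
(n+1)f_0(y)=-n\,\frac{\int(\xi^2k_2-\xi^4/6)}{\int\xi^2}\,y^3+O(y^5)=\frac{4n}{(n+2)(n+3)}\,y^3+O(y^5).
\]
So $f'''>0$ on a fixed interval around $0$. A nonzero root of $f$ in this interval is simple, and it can exist only if $f'(0)<0$.

Finally, $k'(0)=\gamma(r)\cos\theta$ with $\gamma$ uniformly close to $1$, and
\[
(\T+n-\lambda\omega)\gamma=(1+n)f'(0).
\]
The positive function $\psi/\bar u$ is an eigenfunction of $\T-\lambda\omega$ with eigenvalue $-\Lambda$. Testing with it shows that $f'(0)$ has the sign of $n-\Lambda$. Both assertions follow.
\end{proof}

\begin{proposition}[Nondegeneracy for all radii]\label{P:all}
Let $\vep$ be small enough, depending only on $d$. If $u\in\NR$, then $R>R_*$ and $\dim\ker L_u=n$.
\end{proposition}

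\begin{proof}
Consider any sequence $u\in\NR$ with $\vep\to0$. By Lemma \ref{L:half}, it suffices to show that, along a subsequence, $R>R_*$ and $\ker L_u$ has no nonzero axially symmetric element. By Lemma \ref{L:size}, $R\to\infty$.

\emph{Step 1: bounds.} Let $M=\max k$. Integrating \eqref{k} shows that $M\ge1$. We have $u\le C\|u\|_\infty\sin\pi t$ and $\bar u\ge c\|\bar u\|_\infty\sin\pi t$. So Lemma \ref{L:size} gives $M^\vep\to1$. Put
\[
\beta=\lambda\Big(1+\frac{M^\vep-1}\vep\Big)=o(R^2).
\]
The rotational derivative $g_1=(x_d\partial_1u-x_1\partial_du)/\bar u$ solves \eqref{g} and has zero spherical means. Since $\lambda\omega N'(k)\le C\beta$, it follows that $\beta\ge c$.

The function $f=k/M$ satisfies
\[
f=\mathcal R_\beta\Big[f+\omega\Big(\frac\lambda\beta M^\vep N(f)+\Big(1-\frac\lambda\beta\Big)f\Big)\Big],
\]
and the expression in square brackets is bounded. Identify $\Sp^n$ with $\mathcal M_\beta$ by a dilation. By \eqref{res} and elliptic estimates, $f$ subconverges locally uniformly to a function $f_\infty\ge0$ on a sphere or on $\R^n$. The limit is independent of $r$ and equals $1$ at the pole.

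If $\lambda/\beta\to0$, then $-\Delta f_\infty=f_\infty$, which is impossible. Thus $\beta\le C\lambda$. Consequently $M\le C$ and $\lambda\ge c$.

\emph{Step 2: the limit profile.} Assume that $\lambda\to\lambda_0\in(0,\infty]$, and now identify $\Sp^n$ with $\mathcal M_\lambda$. Apply the same compactness to $k=\mathcal R_\lambda[k+\omega N(k)]$. It shows that $k$ subconverges locally uniformly to a solution of
\[
-\Delta k_\infty=k_\infty\log k_\infty\quad\text{on }\mathcal M_{\lambda_0}.
\]
The limit is nonincreasing in the distance from the pole, and at least $1$ at the pole. It is positive by Osgood's uniqueness theorem for the radial equation.

If $\lambda_0=\infty$, then \eqref{stab} passes to the limit as
\[
\int k_\infty^2\chi^2\le\int k_\infty^2|\nabla\chi|^2
\]
for $\chi$ compactly supported in a half-space. Taking cutoff functions of large distant balls shows that $k_\infty\to0$ at infinity.

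\emph{Step 3: limits of kernel elements.} Let $g$ solve \eqref{g}, with norm one in $L^2(m\times\mathcal M_\lambda)$. Since $N'(k)\le C$, testing with $g$ gives
\[
\lambda^{-1}\langle\T g,g\rangle+\|\nabla_{\mathcal M_\lambda}g\|^2+\int\omega\,N'(k)^-g^2\le C .
\]
The gap of $\lambda^{-1}\T$ is at least $c/\vep$. Hence $\|g-\Pi g\|\to0$, and $\Pi g$ is bounded in $H^1$.

Let $\lambda_0=\infty$ and let $K>0$ be given. By Step 2 and monotonicity in $\theta$, eventually $N'(k)\le-K$ outside a fixed ball. So no mass of $\Pi g$ escapes to infinity. In all cases, therefore, $\Pi g$ subconverges to a nonzero $H^1$ solution of
\[
-\Delta g_\infty=(1+\log k_\infty)g_\infty.
\]

\emph{Step 4: conclusion.} If $k_\infty$ is nonconstant, then Lemma \ref{L:log} gives $\lambda_0>n$, and so $R>R_*$ eventually. Together with Step 3, it also excludes axially symmetric kernel elements.

Otherwise $k_\infty\equiv1$ and $\lambda_0<\infty$. Apply Step 3 to $g_1$. The limit is an eigenfunction on $\mathcal M_{\lambda_0}$ with eigenvalue $1$, which is odd in $x_1$ and has one sign on a hemisphere. Hence $\lambda_0=n$, and Lemma \ref{L:bif}(i) applies.
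\end{proof}

\begin{corollary}[Number of profiles]\label{C:count}
For small $\vep$, the set $\NR$ is empty if $R\le R_*$ and has exactly one element if $R>R_*$. The positive least-energy solutions are $\bar u$ in the first case, and the rotations of that element in the second.
\end{corollary}

\begin{proof}
Fix $\vep$. The union of the sets $\NR$, over a compact interval of radii in $(R_*,\infty)$, is compact. Indeed, it is bounded by Lemma \ref{L:size}. If a limit were radial, the normalized rotational derivatives would converge to a kernel element of one sign on a half annulus, contrary to (R).

By Proposition \ref{P:all} and the implicit function theorem, each $u\in\NR$ continues uniquely to nearby radii among axially symmetric solutions. On the half annulus $\{x_1>0\}$, the second eigenvalue of $L_u$ remains positive. So the rotational derivative remains a first eigenfunction and keeps its sign. The continued solution is therefore still monotone in $\theta$.

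Hence $\#\NR$ is finite and constant on $(R_*,\infty)$. It equals one by Proposition \ref{P:thin}. For $R>R_*$, (R) shows that $\bar u$ has Morse index at least two, so it is not a least-energy solution.
\end{proof}

\section{Proofs of Theorems \ref{T:all} and \ref{T:thin}}\label{S:pf}

\begin{lemma}[Eventual positivity]\label{L:pos}
If $v(s_j)\to\phi>0$ in $H^1_0$ along a sequence $s_j\to\infty$, then $v(s)\ge0$ for large $s$. In particular, $v(s)\to\phi$.
\end{lemma}

\begin{proof}
Test \eqref{flow} with the negative part $v^-$. By the Sobolev inequality, $Z=\|v^-\|_q^q$ satisfies $Z'\le-cZ^{2/q}+CZ$. Since $Z(s_j)\to0$ and $2/q<1$, it vanishes from some finite time on. Convergence then follows from \cite{FS}.
\end{proof}

Foliated Schwarz symmetry about $e_d$ means that a function dominates its reflection on every half annulus whose flat boundary passes through the origin and whose half-space contains $e_d$. By the comparison principle on half annuli, the flow preserves this property. The limiting profile inherits it.

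\begin{lemma}[Approach to a radial profile]\label{L:rad}
Let $v_0\ge0$ be nonradial and foliated Schwarz symmetric, and suppose that $v(s)$ converges to a radial profile $\phi$. Then $\mathcal L_\phi\ge0$ on a half annulus. If the lowest eigenvalue there is zero, then the convergence in $H^1_0$ is not exponential.
\end{lemma}

\begin{proof}
Take $e_d$ as the axis, and let $\tilde v$ be the reflection of $v$ in $\{x_d=0\}$. Let $e>0$ be the first Dirichlet eigenfunction of $-\Delta e=\cq\mu\phi^{p-1}e$ on $A^+=A_R\cap\{x_d>0\}$. The lowest eigenvalue of $\mathcal L_\phi$ on $A^+$ has the sign of $\mu-p$.

We have $v\ge\tilde v$ in $A^+$. The function $Z=\int_{A^+}(v^p-\tilde v^p)e$ is positive at $s=0$ and tends to zero. With $\iota(s)=\inf(v(s)/\phi)$, we have $v^p-\tilde v^p\ge p\,\iota^{p-1}\phi^{p-1}(v-\tilde v)$ in $A^+$. Hence
\[
Z'=\cq\Big(Z-\mu\int_{A^+}\phi^{p-1}(v-\tilde v)e\Big)\ge\cq\Big(1-\frac\mu p\,\iota^{1-p}\Big)Z .
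\]
For $s>0$, the function $\iota$ is locally bounded away from zero. So $Z$ stays positive. Since $\iota\to1$ and $Z\to0$, we must have $\mu\ge p$. If $\mu=p$, then necessarily
\[
\int_1^\infty\|v/\phi-1\|_\infty\,ds=\infty.
\]
But exponential convergence in $H^1_0$ implies exponential convergence of the relative error (\cite[Theorem 4.1]{BF}; see also \cite[Appendix B]{AIM}).
\end{proof}

The next proof separates neutral and stable modes, as in \cite{MZ,CMS}.

\begin{proposition}[The critical annulus]\label{P:crit}
Let $q-2$ be small and let $R=R_*$. There is $c_*>0$ such that every solution converging to the positive radial profile $\phi$ either converges exponentially or satisfies \eqref{slow}.
\end{proposition}

\begin{proof}
By Lemma \ref{L:pos}, we may assume that $v\ge0$. Then $h=v/\phi-1\to0$ uniformly. In the time $\tau=s/(q-2)$,
\[
(1+h)^{p-1}\dot h+\sL h=\sM(h):=(1+h)^p-1-ph,
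\]
where $\sL=-\bar u^{-q}\operatorname{div}(\bar u^2\nabla\,\cdot\,)-(p-1)$. We work in $L^2(\bar u^qdx)$, where $\sL$ is self-adjoint with discrete spectrum. The energy inequality gives $\partial_s(v^{q/2})\in L^2$ in space and time. So $\dot h$ and $\sL h$ are locally square integrable for large times.

By (R), the kernel of $\sL$ consists of the bounded functions $E_y=\gamma_0(r)\,y\cdot x/r$ with $y\in\R^d$. We normalize $\gamma_0$ so that $\|E_y\|=|y|$. Let $P$ be the orthogonal projection onto the kernel. Since $E_y^2$ is even, we may define the bounded function
\[
H(y)=E_y+\tfrac12p(p-1)\,\sL^{-1}(E_y^2),
\]
with the last term orthogonal to the kernel. Then $\rho(y):=\sL H-\sM(H)=O(|y|^3)$. By rotational symmetry,
\[
P\rho(y)=a|y|^2E_y+O(|y|^4).
\]

We claim that $a>0$. For $k=1+h$, the left-hand side in Lemma \ref{L:bif}(ii) is $r^2\bar u^\vep(\sL h-\sM(h))$. The quadratic term of the curve in that lemma is even. So, after its parameter is rescaled by a positive factor, the curve agrees with $1+H(ye_d)$ up to $O(y^3)$. Pairing with $E_{e_d}$ shows that $a$ has the sign of $a_0$.

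Write $h=H(y)+\zeta$, where $E_y=Ph$. Put
\[
A=|y|^4,\qquad D=\|\sL\zeta\|^2,\qquad G=\langle\sL\zeta,\zeta\rangle.
\]
Since $\|\zeta\|\le C\sqrt D$ and $\|h\|_\infty\to0$, the equation gives $\dot h=-\sL\zeta-\rho(y)+o(\sqrt D+|y|^3)$ in norm. Therefore
\[
\dot y=-a|y|^2y+o(\sqrt D+|y|^3),\qquad \dot\zeta=-\sL\zeta+o(\sqrt D)+O(|y|^3),
\]
and consequently
\begin{equation}\label{AG}
\dot A=-4aA^{3/2}+o(A^{3/2}+D),\qquad \dot G\le-D+CA^{3/2}.
\end{equation}

Both $A$ and $G$ tend to zero. Adding a small multiple of the second relation to the first shows that
\[
I=\int_\tau^\infty A^{3/2}\quad\text{and}\quad K=\int_\tau^\infty D
\]
are finite. Integrating \eqref{AG} and using $G\le CD$, we obtain
\[
A=4aI+o(I+K),\qquad \dot K\le-cK+CI,\qquad \dot I=-A^{3/2}=o(I+K).
\]
The derivative of $\langle|\sL|\zeta,\zeta\rangle$ is $O(D+A^{3/2})$. So we also have $\|\phi\zeta\|_{H^1_0}^2\le C(I+K)$.

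Fix $\Gamma$ large. For large $\tau$, wherever $K\ge\Gamma I$ we have $\dot K\le-cK/2$ and $\dot K-\Gamma\dot I\le0$. Hence one of two cases occurs for all large $\tau$.

If $K>\Gamma I$, then $K$, $I$, $y$ and $\zeta$ decay exponentially.

If $K\le\Gamma I$, then either $h$ vanishes eventually, or $A\sim4aI$ and $\dot I\sim-(4aI)^{3/2}$. In the latter case, $|y|^{-2}\sim2a\tau$ and $\|\phi\zeta\|_{H^1_0}=O(|y|^2)$. This is \eqref{slow}, with
\[
c_*=\|\phi E_{e_d}\|_{H^1_0}\sqrt{(q-2)/(2a)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
Part (i) and the asymptotics of $R_*$ follow from Section \ref{S:all}, in particular from (R), Proposition \ref{P:all} and Corollary \ref{C:count}.

For (ii), Lemma \ref{L:pos} and the symmetry $v\mapsto-v$ reduce the upper bound to nonnegative solutions. If $R<R_*$, the least-energy profile is nondegenerate, and \cite{A,AM} give the rate and its optimality. If $R>R_*$, then (A) holds with $R_0=R$, and \cite[Theorems 1.5 and 1.7]{AIM} apply.

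Part (iii) is Proposition \ref{P:crit}.

In (iv), the limit is radial or corresponds to an element of $\NR$. For $R>R_*$, a radial limit is excluded by Lemma \ref{L:rad} and (R). By Corollary \ref{C:count}, the limit is therefore a least-energy profile for every $R$. For $R=R_*$, Lemma \ref{L:rad} also excludes exponential convergence, so \eqref{slow} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:thin}]
Proposition \ref{P:thin} gives uniqueness, (A) and the limit of $\nu$. By Lemma \ref{L:pos} and \cite[Theorems 1.5 and 1.7]{AIM}, the rate \eqref{rate} holds and is optimal.

In case (a), any subsequential limit has energy at most $(2-\delta)d_J$. It is a least-energy profile by Proposition \ref{P:thin}, and Lemma \ref{L:pos} gives convergence. In case (b), the limit is not radial, by Lemma \ref{L:rad} and Proposition \ref{P:thin}. It therefore corresponds to $u_R$.

For sharpness, minimize the Sobolev quotient among functions that are even under $x\mapsto-x$. This produces a positive even profile. Take as test function the sum of two antipodal copies of a compactly supported approximation of $w$. It shows that the energy of this profile is at most $(2+o(1))d_J$ as $R\to\infty$. The profile is a stationary solution of \eqref{flow}. Being even, it violates \eqref{conc}, so it is not a least-energy profile for large $R$.
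\end{proof}

\end{document}
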